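\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\bH{\mathbb{H}}
\DeclareMathOperator{\sgn}{sgn}

\title{All L--space surgeries on 2-component L--space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all rational L--space surgeries on every 2-component L--space link, by explicit inequalities involving the $H$-function. A single negative definite L--space surgery forces the link to be the Hopf link or the unlink. We also find a sharp bound on one coefficient beyond which a negative second coefficient forces the second component to be unknotted. For L--space links with any number of components, we determine the slopes above which every surgery is an L--space. This extends the bound $r\geq 2g-1$ for knots.
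\end{abstract}

\maketitle

\section{Introduction}

The Heegaard Floer homology of a rational homology sphere $Y$ satisfies $\dim\widehat{HF}(Y)\geq |H_1(Y;\Z)|$, and $Y$ is called an \emph{L--space} when equality holds. A link in $S^3$ whose large integral surgeries are all L--spaces is called an \emph{L--space link}. For a nontrivial L--space knot of genus $g$, the rational L--space slopes are exactly those with $r\geq 2g-1$ \cite{OS11}. We study the corresponding question for links.

For two components, Y.~Liu \cite{YL} used the surgery formula of Manolescu and Ozsv\'ath \cite{MO} to give an algorithm that decides whether a given integral surgery is an L--space. Santoro and Zhou \cite{SZ} recently extended his complex to rational slopes. The set of L--space slopes itself has been described for special families: integral slopes for torus links (see \cite{GN18}) and for links with unknotted components and linking number zero \cite{GLM}, and rational slopes for satellites by torus links \cite{Ras} and for two-bridge links \cite{SZ}. For general 2-component L--space links, Gorsky and N\'emethi \cite{GN18} showed that a so-called very good point forces every L--space surgery to be positive definite. B.~Liu \cite{BL} proved that an L--space surgery with both coefficients very negative detects the Hopf link among nontrivial links. She gave a threshold for the first coefficient beyond which a negative second coefficient forces the second component to be unknotted. She also found the integral L--space slopes for further families, and left some regions undecided in linking number zero.

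Here we describe the whole set for every 2-component L--space link. Let $\cL=L_1\cup\dots\cup L_n$ be an L--space link and $\bm r\in\Q^n$. The surgery matrix $\Lambda$ has the $r_k$ on the diagonal and the linking numbers elsewhere, and $\Lambda_k$ is its $k$-th column. The $H$-function of $\cL$ is defined on an affine lattice $\bH$ and can be computed from Alexander polynomials, see Section \ref{sec:H}. For $1\le k\le n$ and nonzero $\bm m\in\Z^n$, put
\[
G_k=\{\bm s\in\bH : H(\bm s)>H(\bm s+\infty\,\bm e_k)\},\qquad
G_{\bm m}=\bigcap_{m_k\neq0}\sgn(m_k)\,G_k,\qquad
D_{\bm m}=G_{\bm m}+G_{\bm m}.
\]
The sumset $D_{\bm m}\subset\Z^n$ depends only on the signs of the entries of $\bm m$. Two vectors are \emph{near} if they differ by less than $1$ in each coordinate, and a vector is near a set if it is near one of its points.

Let $n=2$. Write $l\geq0$ for the linking number, $g_k$ for the genus of $L_k$, and $c_k=2g_k-1$. A point $\bm s$ is \emph{very good} if both $\bm s$ and $-\bm s$ lie in $G_1\cap G_2$. If both components are knotted, define the half-strips
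\[
\Sigma_1=\{c_1\le r_1\le c_1+l,\ r_2<c_2\},\qquad \Sigma_2=\{c_2\le r_2\le c_2+l,\ r_1<c_1\}.
\]
Otherwise put $\Sigma_1=\Sigma_2=\emptyset$.

\begin{theorem}\label{thm:main}
Let $\cL$ be a 2-component L--space link and $\bm r\in\Q^2\setminus(\Sigma_1\cup\Sigma_2)$. Then $S^3_{\bm r}(\cL)$ is an L--space if and only if one of the following holds.
\begin{enumerate}
\item[(P)] $\Lambda$ is positive definite, and $\Lambda\bm m$ is not near $D_{\bm m}$ for any nonzero $\bm m\in\Z^2$.
\item[(I)] $\det\Lambda<0$, the vector $b\Lambda_2-a\Lambda_1$ is not near $D_{(1,-1)}$ for any integers $a,b\geq0$, and no integers $a,b\geq1$ satisfy both
\begin{equation}\label{eq:pit}
ar_1+(b-1)l<c_1\quad\text{and}\quad br_2+(a-1)l<c_2 .
\end{equation}
\item[(N)] $\Lambda$ is negative definite, and $\cL$ is the Hopf link or the unlink.
\end{enumerate}
\end{theorem}

The half-strips need a separate formula: they can contain isolated segments of positive definite L--space slopes at which (P) fails (Example \ref{ex:segment}). By symmetry it suffices to treat $\Sigma_1$. Assume $r_1>0$. For irrational $u$ and $v\in\Z+l/2$, the \emph{row} $(u,v)$ is the sequence $(\bm s^i)_{i\in\Z}$ in which $\bm s^i$ is the point of $\bH$ closest to $(u,v)+i\Lambda_1$. For $a\ll0$ put
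\[
\theta(u,v)=H(\infty,s^a_2)+\sum_{i\geq a}\bigl(H(\bm s^i)-H(s^i_1,\infty)-H(\infty,s^i_2)\bigr),
\qquad \beta(u)=\max\{v:\theta(u,v)>0\}.
\]
We will see that the sum is finite, that $\theta$ does not depend on $a$, and that the maximum exists.

\begin{theorem}\label{thm:strip}
Let $\cL$ be a 2-component L--space link. Suppose $r_1>0$, $r_1\geq c_1$ and $\det\Lambda\neq0$. Then $S^3_{\bm r}(\cL)$ is an L--space if and only if both of the following hold.
\begin{enumerate}
\item If $\det\Lambda>0$, no row has indices $i<i'$ with $-\bm s^i,\bm s^{i'}\in G_1$. If $\det\Lambda<0$, no row has indices $i\le i'$ with $\bm s^i,-\bm s^{i'}\in G_1$ and $\bm s^k,-\bm s^k\in G_2$ for all $i\le k\le i'$.
\item $br_2\geq\beta(u)+\beta(bl-u)+1$ for all irrational $u$ and all integers $b$ with $b\det\Lambda>0$.
\end{enumerate}
\end{theorem}

Together these theorems cover every slope. Case (N) extends the Hopf link theorem \cite[Theorem 1.4]{BL} from very negative integral slopes to the whole negative definite region. The next result sharpens the unknotting theorem \cite[Theorem 1.2]{BL}, whose threshold is at least $2g_1-2+2l$, and supplies its converse. For algebraic links a converse is in \cite{GN18}.

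\begin{theorem}\label{thm:unknot}
Let $\cL$ be a 2-component L--space link. If $L_2$ is knotted and $S^3_{\bm r}(\cL)$ is an L--space with $r_2<2g_2-1$, then $r_1\le 2g_1-1+l$. For every $l\geq1$ there is a link for which equality occurs with $r_2\ll0$. Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] Some surgery with $r_1>2g_1-1+l$ and $r_2<0$ is an L--space.
\item[(ii)] $L_2$ is unknotted and $\cL$ has no very good point.
\item[(iii)] Every surgery with $r_1>0>r_2$, $r_1\geq 2g_1-1$ and $r_2\le 1-l$ is an L--space.
\end{enumerate}
\end{theorem}

Case (P) comes from a result for any number of components.

\begin{theorem}\label{thm:n}
Let $\cL$ be an $n$-component L--space link and $\bm r\in\Q^n$. The following are equivalent.
\begin{enumerate}
\item $S^3_{\bm r'}(\cL)$ is an L--space for all $\bm r'\succeq\bm r$ in $(\Q\cup\{\infty\})^n$.
\item $\Lambda$ is positive definite, and surgery with the coefficients $r_k$ on each sublink of $\cL$, including $\cL$ itself, is an L--space.
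\item $\Lambda$ is positive definite, and $\Lambda\bm m$ is not near $D_{\bm m}$ for any nonzero $\bm m\in\Z^n$.
\end{enumerate}
\end{theorem}

For a knot, $G_1=\{s\le g-1\}$, so (3) says $r>0$ and $r\geq2g-1$. For $n\geq3$ we do not determine the L--space slopes outside the region of Theorem \ref{thm:n}.

The next corollary applies in particular to the type (A) links of \cite{BL}, which have very good points.

\begin{corollary}\label{cor:shape}
Let $\cL$ be a 2-component L--space link with a very good point. Its set of L--space slopes in $\Q^2$ is a union of finitely many quadrants $\{\bm r\succeq\bm\rho\}$, with $\bm\rho\in\Q^2$, and at most two bounded segments on the lines $r_k=c_k$. If $l=0$, the corners $\bm\rho$ are integral. If $l=0$ and $L_2$ is unknotted, the set is a single quadrant, with
\[
\rho_1=1+2\max\{s_1:\bm s\in G_1\},\qquad \rho_2=1+\max\{d:(0,d)\in G_2+G_2\}.
\]
\end{corollary}

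The proofs view the surgery complex as a cell complex, as in \cite{GLM,BL}, with weights as in N\'emethi's lattice cohomology \cite{Ne}. Extra generators of $\widehat{HF}$ come from local maxima and minima of the weight, which can be large plateaus. The main point is that outside the half-strips such a plateau is detected by just two lattice points. The sets $D_{\bm m}$ are analogous to the difference set that J.~Rasmussen and S.~Rasmussen \cite{RR} attach to the Turaev torsion of a manifold with one torus boundary. Likewise, the inequality in Theorem \ref{thm:strip} is a counterpart of their formula for the L--space interval. The case $a=b=0$ of (I) is the obstruction of \cite{GN18}.

\medskip
{\bf Organization of the paper.} Section \ref{sec:H} collects the facts we quote. Section \ref{sec:complex} sets up the weighted complex for rational surgeries. Section \ref{sec:pos} proves Theorem \ref{thm:n}. Sections \ref{sec:neg} and \ref{sec:ind} prove Theorems \ref{thm:main} and \ref{thm:unknot}, and Section \ref{sec:strip} proves Theorem \ref{thm:strip}. Section \ref{sec:explicit} contains Corollary \ref{cor:shape} and examples.

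\medskip
{\bf Notation and Conventions.} All homology has coefficients in $\F=\Z/2\Z$ unless stated otherwise. Links are oriented, and 2-component links have $l\geq0$. The standard basis vectors are $\bm e_k$. The order $\succeq$ and the floor of a vector are taken coordinatewise. The empty set counts as connected and acyclic.

\section{The $H$-function and L--space links}\label{sec:H}

\subsection{The $H$-function}
Let $\cL$ be an L--space link with linking numbers $l_{jk}$, and set $l_{kk}=0$. Put $\bm l_k=(l_{1k},\dots,l_{nk})$, $\bm\ell=\frac12\sum_k\bm l_k$ and $\bH=\Z^n+\bm\ell$. For $\bm s\in\bH$, the generalized Floer complex $\mathfrak A^-(\cL,\bm s)$ has homology $\F[[U]]$, with generator in degree $-2H(\bm s)$. The following properties are standard \cite{BG,GN15,YL}.
\begin{enumerate}
\item[(H1)] $H\geq0$ and $\nabla_kH(\bm s):=H(\bm s-\bm e_k)-H(\bm s)\in\{0,1\}$.
\item[(H2)] There is $C>0$ such that, when $s_k>C$, the value $H(\bm s)$ equals the $H$-function of $\cL\setminus L_k$ at $(s_j-l_{jk}/2)_{j\neq k}$. The empty link has $H=0$.
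\item[(H3)] $H(-\bm s)=H(\bm s)+\sum_k s_k$.
\item[(H4)] For $n\geq2$, the number $\nabla_1\cdots\nabla_nH(\bm s)$ is, up to sign, the coefficient of $\prod_k z_k^{s_k-1/2}$ in the symmetrized Alexander polynomial $\Delta_{\cL}(z_1,\dots,z_n)$.
\end{enumerate}
In particular $s_k\le C$ on $G_k$.

For computations we use the coordinates $\bm x=\bm s-\bm\ell\in\Z^n$ and write $h(\bm x)=H(\bm x+\bm\ell)$. \emph{Conjugation} is the involution $\bm s\mapsto-\bm s$, that is, $\bm x\mapsto-\bm x-2\bm\ell$. For $B\subset\{1,\dots,n\}$, let $h_B$ be the function $h$ of the sublink $\cL_B$, viewed as a function on $\Z^n$. By (H2), $h_B(\bm x)=h_{B\setminus k}(\bm x)$ for large $x_k$. For a single component we have
\begin{equation}\label{eq:knot}
h_k(x)=0\iff x\geq g_k,\qquad h_k(-x)=h_k(x)+x,
\end{equation}
see \cite[Section 2]{BL}. For $k\in B$ define
\[
\alpha^B_k(\bm x)=h_B(\bm x)-h_{B\setminus k}(\bm x),\qquad
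\bar\alpha^B_k(\bm x)=h_B(\bm x)+x_k-h_{B\setminus k}(\bm x+\bm l_k).
\]

\begin{lemma}\label{lem:conj}
The conjugation of $\cL_B$ interchanges $\alpha^B_k$ and $\bar\alpha^B_k$. Both functions are nonnegative.
\end{lemma}

\begin{proof}
We may assume $\cL_B=\cL$. Put $\bm x^*=-\bm x-2\bm\ell$. Applying (H3) to $\cL$ and to $\cL\setminus L_k$ gives
\[
h(\bm x^*)=h(\bm x)+\sum_j(x_j+\ell_j),\qquad
h_{B\setminus k}(\bm x^*)=h_{B\setminus k}(\bm x+\bm l_k)+\sum_{j\neq k}(x_j+\ell_j+l_{jk}/2).
\]
Subtracting, we get $\alpha_k^B(\bm x^*)=\bar\alpha_k^B(\bm x)$. Nonnegativity follows from (H1) and (H2).
\end{proof}

\subsection{L--space links}
We use the following results.

\begin{theorem}[{\cite[Section 2]{YL}}]\label{thm:YL}
Sublinks of L--space links are L--space links. A link is an L--space link if it has a positive definite integral framing for which surgery on every sublink is an L--space.
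\end{theorem}

\begin{theorem}[\cite{RR}]\label{thm:RR}
If two distinct slopes on a rational homology solid torus have L--space fillings, then so does every slope in the interval between them that avoids the rational longitude.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{BL}}]\label{thm:BL}
A 2-component L--space link whose integral surgeries with $r_1,r_2\ll0$ are L--spaces is the Hopf link or the unlink.
\end{theorem}

\section{Surgery complex and weighted cubes}\label{sec:complex}

Throughout this section $\cL$ is an L--space link, $\bm r\in\Q^n$ and $\det\Lambda\neq0$.

\subsection{The weighted cube complex}
Decompose $\R^n$ into open cells $(\bm i,B)=\bm i+(0,1)^B$, where $\bm i\in\Z^n$ and $B\subset\{1,\dots,n\}$. The $n$-dimensional cells are called \emph{cubes}. Fix a \emph{phase} $\bm t\in\R^n$. The \emph{label} of $(\bm i,B)$ is $\bm x(\bm i)=\lfloor\bm t+\Lambda\bm i\rfloor$. We also refer to the point $\bm s=\bm x(\bm i)+\bm\ell$ of $\bH$ as the label. Define the weight $w=w_{\bm t}$ by
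\[
w(\bm 0)=0,\qquad w(\bm i+\bm e_k)=w(\bm i)-x_k(\bm i),\qquad w(\bm i,B)=w(\bm i)+h_B(\bm x(\bm i)).
\]
This is consistent because the off-diagonal part of $\Lambda$ is symmetric and integral. The weight of $(\bm i,B)$ exceeds that of its facet $(\bm i,B\setminus k)$ by $\alpha_k^B(\bm x(\bm i))$, and that of the opposite facet by $\bar\alpha_k^B(\bm x(\bm i))$. Hence
\[
Z_\nu=\{w\le\nu\}\ \text{ is a subcomplex},\qquad O_\nu=\{w\geq\nu\}\ \text{ is open}\qquad(\nu\in\Z).
\]
By the definition and (H1),
\begin{equation}\label{eq:growth}
w(\bm i,B)=-\tfrac12\,\bm i^T\Lambda\bm i+O(1+|\bm i|).
\end{equation}
Choosing each coordinate of $\bm t$ separately, we also see the following.
\begin{equation}\label{eq:realize}
\text{Some phase has $\bm x(\bm i)=\bm x$ and $\bm x(\bm i+\bm m)=\bm x'$}\iff\text{$\Lambda\bm m$ is near $\bm x'-\bm x$.}
\end{equation}
Finally, put
\[
K^d(w)=\bigoplus_\nu H^d_c(Z_\nu,Z_{\nu-1})\cong\bigoplus_\nu H_{n-d}(O_\nu,O_{\nu+1}).
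\]
Here $H_c$ is cohomology with compact supports, and the isomorphism is Alexander duality.

\subsection{Rational surgeries}
For integral slopes the next proposition is the usual spectral sequence of the surgery formula, and for $n=2$ it is a form of the rational model of \cite{SZ}. We deduce the general case from the integral one. The fiberwise argument follows the idea of the reduction theorem of L\'aszl\'o and N\'emethi \cite{LN}.

\begin{proposition}\label{prop:ss}
For each phase $\bm t$ there is a Spin$^c$ structure $\mathfrak s$, and for each $\mathfrak s$ there is a phase $\bm t$, with the following property. The dual of $K^*(w_{\bm t})$ is the $E_2$-page of a spectral sequence converging to $\widehat{HF}(S^3_{\bm r}(\cL),\mathfrak s)$. Its differentials lower $d$ by odd numbers $\geq3$, and the parity of $d$ gives the relative $\Z/2$-grading.
\end{proposition}

\begin{proof}
First let $\bm r$ be integral. By \cite[Theorem 1.1]{MO}, the completed $HF^-$ in the Spin$^c$ structure of $\lfloor\bm t\rfloor+\bm\ell$ is computed by a product of generalized Floer complexes of the sublinks $\cL_B$, one for each cell $(\bm i,B)$. This complex is filtered by the dimension of cells. Each factor has homology $\F[[U]]$. The maps from a cell to its two facets in direction $k$ induce $U^{\alpha^B_k}$ and $U^{\bar\alpha^B_k}$, see \cite{YL,GN18}. These maps are nonzero and have odd degree, so the parity of each generator is that of the dimension, up to a global shift. Setting one $U$-variable to zero gives $\widehat{HF}$. The resulting $E_1$-page has a copy of $\F$ for each cell, and its differential sends a cell to the sum of its facets of equal weight. This is the dual of the cellular complex computing $K^*$. The even differentials vanish by parity.

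In general, we induct on $\sum_k(q_k-1)$, where $q_k$ is the denominator of $r_k$. Say $r_1\notin\Z$, and write $r_1=p-1/r_0$ with $p=\lfloor r_1\rfloor$. Then $r_0<-1$, and its denominator is less than $q_1$. Let $\cL'=L_0\cup\cL$, where $L_0$ is a meridian of $L_1$ with linking number $1$. By a slam dunk, $S^3_{\bm r}(\cL)$ is the surgery on $\cL'$ with coefficients $(r_0,p,r_2,\dots,r_n)$. Theorem \ref{thm:YL} shows that $\cL'$ is an L--space link: give $L_0$ the framing $1$, give the other components large framings, and blow down $L_0$. So the proposition holds for the weights $w'=w_{\bm t'}$ of $\cL'$ on $\R\times\R^n$.

For $\emptyset\neq B\subset\{1,\dots,n\}$, the link $L_0\cup\cL_B$ is split or is a connected sum of $\cL_B$ with a Hopf link. Its Alexander polynomial therefore does not involve $z_0$. By (H4), the full mixed difference of $h'_{B\cup0}$ vanishes for $x_0\geq1$. The same is true for $B=\emptyset$, by \eqref{eq:knot}. Induction on $|B|$, using (H2), now gives $\nabla_0h'_{B\cup0}=0$ for $x_0\geq1$. So $\alpha_0^{B\cup0}=0$ for $x_0\geq0$, and by Lemma \ref{lem:conj}, $\bar\alpha_0^{B\cup0}=0$ for $x_0\le-1$. Hence for each cell $\sigma=(\bm i,B)$ of $\R^n$, the weight of $(j,j+1)\times\sigma$ is the larger of the weights of $\{j\}\times\sigma$ and $\{j+1\}\times\sigma$. Moreover,
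\[
w'(\{j+1\}\times\sigma)-w'(\{j\}\times\sigma)\in\{-x_0,-x_0-1\},\qquad x_0=\lfloor t_0'+jr_0\rfloor+i_1 .
\]
So $j\mapsto w'(\{j\}\times\sigma)$ is nonincreasing up to
\[
J=\lfloor(t'_0+i_1)/|r_0|\rfloor+1,
\]
the least $j$ with $x_0<0$. It is nondecreasing afterwards, and tends to $+\infty$ in both directions. The same holds, with the same $J$, for each vertex $\bm i+\bm e_k$ in place of $\sigma$.

At $j=J$, the last $n$ coordinates of the label are $\lfloor\bm t+\Lambda\bm i\rfloor$, where $t_1=\lfloor t_1'\rfloor+1+t_0'/|r_0|$ and $t_k=t'_k$ for $k\geq2$. It follows that $\min_jw'(\{j\}\times\sigma)$ equals $w_{\bm t}(\sigma)$ plus a constant, which we normalize to zero. The projections $Z'_\nu\to Z_\nu$ are thus proper surjections whose fibers are compact intervals. They induce isomorphisms on $H^*_c$, so $K^d(w')\cong K^d(w_{\bm t})$. Every phase $\bm t$ arises from some $\bm t'$, which completes the induction.
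\end{proof}

Since $\widehat{HF}$ has Euler characteristic $\pm1$ in each Spin$^c$ structure, we obtain:

\begin{corollary}\label{cor:parity}
Suppose each $K^*(w_{\bm t})$ is supported in three consecutive degrees, as is automatic for $n=2$. Then $S^3_{\bm r}(\cL)$ is an L--space if and only if each $K^*(w_{\bm t})$ is supported in degrees of one parity.
\end{corollary}

In particular, for $n=2$ the set of L--space slopes depends only on $h$ and $l$.

\subsection{Traps and pits}
A cube can \emph{move} to an adjacent cube if their common facet has the same weight as the first cube. Moves never decrease the weight. By Lemma \ref{lem:conj}, a cube with label $\bm s$ cannot move in direction $-\bm e_k$ exactly when $\bm s\in G_k$. It cannot move in direction $\bm e_k$ exactly when $-\bm s\in G_k$. A \emph{trap} is a finite nonempty set of cubes that is closed under moves. Similarly, a vertex can move along an edge of its own weight, and a \emph{pit} is a finite nonempty set of vertices that is closed under moves.

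\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[(a)] $K^n\neq0$ if and only if some $O_\nu$ has a bounded component, if and only if there is a trap.
\item[(b)] $K^0\neq0$ if and only if some $Z_\nu$ has a compact component, if and only if there is a pit.
\item[(c)] If some $O_\nu$ is disconnected, then $K^{n-1}\neq0$.
\item[(d)] If some $Z_\nu$ is disconnected and has a compact component, then $K^1\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A basis of $K^n$ is given by the components of the $O_\nu$ on which $w\equiv\nu$. If a cube has $x_k\gg0$, then it has $\alpha_k=0$ and its neighbor in direction $-\bm e_k$ has $\bar\alpha_k>0$. So it moves to a heavier cube. The same is true when $x_k\ll0$, by conjugation. Since $\det\Lambda\neq0$, this covers all but finitely many cubes, so the components above are bounded. The cubes of a bounded component form a trap. Conversely, let $\nu$ be the largest weight of a cube in a trap. The cubes in a component of $O_\nu$ are joined through facets in $O_\nu$. So the component containing that cube has all its cubes in the trap, and $w\equiv\nu$ on it.

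(b) A basis of $K^0$ is given by the compact components of the $Z_\nu$ on which $w\equiv\nu$. The vertices of any compact component form a pit. Conversely, a lightest vertex of a pit lies in a basis component, all of whose vertices are in the pit.

(c) Two components of $O_\nu$ eventually merge as $\nu$ decreases. So some map $H_0(O_{\mu+1})\to H_0(O_\mu)$ is not injective.

(d) If $K^1=0$, all maps $H^0_c(Z_{\mu})\to H^0_c(Z_{\mu-1})$ are onto. The indicator function of the compact component then extends to a locally constant function on every $Z_\mu$ with $\mu\geq\nu$. This is impossible once $Z_\mu$ joins that component to another one.
\end{proof}

\begin{lemma}\label{lem:crit}
Let $n=2$ and $Y=S^3_{\bm r}(\cL)$. The following conditions are required for all phases.
\begin{enumerate}
\item[(a)] If $\Lambda$ is positive definite, $Y$ is an L--space if and only if there is no pit and every $O_\nu$ is connected.
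\item[(b)] If $\det\Lambda<0$, $Y$ is an L--space if and only if there is no pit and no trap.
\item[(c)] If $\Lambda$ is negative definite and $Y$ is an L--space, there is no trap and there are no two disjoint pits.
\end{enumerate}
\end{lemma}

\begin{proof}
We combine Corollary \ref{cor:parity} and Lemma \ref{lem:K}. If $\Lambda$ is not positive definite, every $O_\nu$ is unbounded by \eqref{eq:growth}, so a trap makes both $K^2$ and $K^1$ nonzero. If $\Lambda$ is not negative definite, every $Z_\nu$ is unbounded, so a pit makes both $K^0$ and $K^1$ nonzero. Two disjoint pits always have this effect: take $\nu$ to be the larger of their minimal weights. This proves (b) and (c).

In (a), $w$ has a maximum, so $K^2\neq0$. Thus $Y$ is an L--space if and only if $K^1=0$, and the stated conditions are necessary. If they hold, then $H_1(O_\nu)\cong H_c^0(Z_{\nu-1})=0$. Since the $O_\nu$ are connected, $H_1(O_\nu,O_{\nu+1})=0$.
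\end{proof}

\section{L--space surgeries on L--space links}

\subsection{Positive definite surgeries}\label{sec:pos}
A \emph{box} is a product $R=I_1\times\dots\times I_n$, where each $I_k$ is an integer point or an open interval with endpoints in $\Z\cup\{\pm\infty\}$. Suppose that an integral coordinate hyperplane cuts $R$ into boxes $R^-,R^0,R^+$. Write $O=O_\nu$. The set $O\cap R$ contains a bicollar of $O\cap R^0$, so there is a Mayer--Vietoris sequence
\begin{equation}\label{eq:MV}
\cdots\to H_j(O\cap R^0)\to H_j(O\cap R^-)\oplus H_j(O\cap R^+)\to H_j(O\cap R)\to H_{j-1}(O\cap R^0)\to\cdots .
\end{equation}
Counting dimensions in degree zero gives:
\begin{equation}\label{eq:cut}
\text{if $O\cap R$ and $O\cap R^0$ are connected, then so are $O\cap R^-$ and $O\cap R^+$.}
\end{equation}

Two distinct cubes form a \emph{blocked pair} if neither has a move that decreases their $\ell^1$-distance. If they sit at $\bm i$ and $\bm i+\bm m$ and have labels $\bm s$ and $\bm s'$, this means $-\bm s,\bm s'\in G_{\bm m}$. By \eqref{eq:realize}, some phase has a blocked pair if and only if $\Lambda\bm m$ is near $D_{\bm m}$ for some $\bm m\neq\bm0$.

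\begin{lemma}\label{lem:blocked}
A weight $w$ has no blocked pair if and only if $O_\nu\cap R$ is connected for all $\nu$ and all $n$-dimensional boxes $R$.
\end{lemma}

\begin{proof}
Given a blocked pair, let $R$ be the smallest box containing it and let $\nu$ be the smaller of the two weights. The cube of weight $\nu$ is by itself a component of $O_\nu\cap R$, and the other cube also lies in $O_\nu\cap R$.

Conversely, suppose there is no blocked pair. Then any two cubes of $O_\nu\cap R$ can be brought together by moves that decrease their distance. These moves stay in $O_\nu\cap R$. Every cell of $O_\nu\cap R$ is a face of a cube in this set, so the set is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:n}]
Assume (1). Taking some $r'_k=\infty$ gives the surgeries on sublinks. Now start from a large vector and decrease its coordinates to those of $\bm r$, one at a time. If $\Lambda$ were not positive definite, the determinant would vanish at a rational point of this path, contradicting (1). So (2) holds.

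Assume (2). Apply Theorem \ref{thm:RR} to the slopes $r_k$ and $\infty$, in each sublink containing $L_k$ with its other components filled. The larger slopes give positive definite matrices, so none of them is the longitude. Thus (2) is preserved when $r_k$ increases, and (1) follows.

It remains to compare (2) and (3), so let $\Lambda$ be positive definite. We prove by induction on $n$ that both are equivalent to
\begin{enumerate}
\item[(4)] $O_\nu\cap R$ is acyclic for all phases, all $\nu$ and all boxes $R$.
\end{enumerate}
The case $n=0$ is trivial. Up to constants, the restrictions of the weights $w_{\bm t}$ to the integral hyperplanes normal to $\bm e_k$ are exactly the weights of $\cL\setminus L_k$. So (4) passes to sublinks, and (2) clearly does. Condition (3) passes to sublinks as well. Indeed, given a blocked pair in such a hyperplane, take $t_k\gg0$. By (H2), the two cubes adjacent to the pair on one side of the hyperplane then form a blocked pair.

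We may therefore assume that (2), (3) and (4) hold for all proper sublinks. Then $O_\nu\cap R$ is acyclic whenever $\dim R<n$. We claim that
\begin{equation}\label{eq:higher}
H_j(O_\nu\cap R)=0\quad\text{for all $j\geq1$ and all boxes $R$.}
\end{equation}
The set $O_\nu$ is bounded by \eqref{eq:growth}, so we may assume that $R$ is bounded and $n$-dimensional. The claim is clear if $R$ is one cube. Otherwise cut $R$, and use \eqref{eq:MV} and induction on the number of cubes. For $j=1$, note that $H_0(O_\nu\cap R^0)$ injects into the next term of \eqref{eq:MV}, because $O_\nu\cap R^0$ is connected.

By \eqref{eq:higher} and Lemma \ref{lem:blocked}, (3) is equivalent to (4). Every box is obtained from $\R^n$ by finitely many cuts. So by \eqref{eq:cut}, (4) is also equivalent to the connectedness of all the $O_\nu$. Finally, \eqref{eq:higher} gives
\[
K^d=0\ \text{ for } d<n-1,\qquad K^{n-1}\cong\bigoplus_\nu\ker\bigl(H_0(O_{\nu+1})\to H_0(O_\nu)\bigr).
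\]
Also $K^n\neq0$, since $w$ has a maximum. By Corollary \ref{cor:parity} and Lemma \ref{lem:K}(c), $S^3_{\bm r}(\cL)$ is an L--space if and only if all the $O_\nu$ are connected. So (2) is equivalent to (4).
\end{proof}

From now on $n=2$. Cubes are called squares, $\bm e_1$ points east and $\bm e_2$ points north. Labels are written $(x,y)$, where
\[
x(i,j)=\lfloor t_1+ir_1\rfloor+jl,\qquad y(i,j)=\lfloor t_2+jr_2\rfloor+il .
\]
By \eqref{eq:knot}, a horizontal edge is heavier than its west end if and only if $x<g_1$. It is heavier than its east end if and only if $x>-g_1$. Vertical edges behave in the same way, with $y$ and $g_2$. Relative to its southwest vertex, a square has weight $h(x,y)$, and its south, west, north and east edges have the weights
\begin{equation}\label{eq:edges}
h_1(x),\qquad h_2(y),\qquad h_1(x+l)-y,\qquad h_2(y+l)-x .
\end{equation}
Conjugation $(x,y)\mapsto(-x-l,-y-l)$ rotates this picture by $\pi$.

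A square with a very good label is a trap by itself. So by Lemma \ref{lem:crit}, a link with an L--space surgery that is not positive definite has no very good point, as in \cite{GN18}. The absence of very good points means that
\begin{equation}\label{eq:min}
h(x,y)\text{ is the largest of the four numbers in \eqref{eq:edges}, for all }(x,y).
\end{equation}

\begin{lemma}\label{lem:pit}
Some phase has a pit if and only if \eqref{eq:pit} holds for some integers $a,b\geq1$.
\end{lemma}

\begin{proof}
Start at a vertex of a pit. Move north or east as long as possible, ending at $(i,j)$. From the same start, move south or west as long as possible, ending at $(i',j')$. Then
\begin{equation}\label{eq:corners}
x(i,j)<g_1,\qquad y(i,j)<g_2,\qquad x(i'-1,j')>-g_1,\qquad y(i',j'-1)>-g_2 .
\end{equation}
Put $a=i-i'+1$ and $b=j-j'+1$. Then $ar_1+(b-1)l-1<x(i,j)-x(i'-1,j')\le c_1-1$, and similarly for $y$. This is \eqref{eq:pit}.

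Conversely, assume \eqref{eq:pit}. Take $(i',j')=(1,1)$, $(i,j)=(a,b)$ and $t_k=1-g_k-l$. Then \eqref{eq:corners} holds. Since $l\geq0$, $x$ is nondecreasing in $j$ and $y$ is nondecreasing in $i$. So no move leaves the rectangle of vertices $[1,a]\times[1,b]$.
\end{proof}

\begin{lemma}\label{lem:valley}
If $\Lambda$ is positive definite, $r_2<c_2$ and $S^3_{\bm r}(\cL)$ is an L--space, then $r_1=c_1$.
\end{lemma}

\begin{proof}
If $r_1<c_1$, then \eqref{eq:pit} holds with $a=b=1$, and there is a pit. If $r_1>c_1$, take $t_1=g_1$ and $t_2$ slightly less than $g_2$. Then $x(i,0)\geq g_1$ for $i\geq0$ and $x(i,0)\le-g_1$ for $i<0$. So $w\le0$ on the line $\R\times\{0\}$. Also $y(0,0)<g_2$ and $y(0,-1)>-g_2$, so both vertical edges at the origin have positive weight. Thus $O_1$ is disconnected. Both cases contradict Lemma \ref{lem:crit}(a).
\end{proof}

\subsection{Negative definite surgeries}\label{sec:neg}

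\begin{proposition}\label{prop:neg}
If $\Lambda$ is negative definite and $S^3_{\bm r}(\cL)$ is an L--space, then $\cL$ is the Hopf link or the unlink.
\end{proposition}

\begin{proof}
Take each $t_k$ slightly less than $g_k$. As in Lemma \ref{lem:pit}, the quadrant of vertices $\{i\le0,\ j\le0\}$ is closed under moves. The disjoint quadrant $\{i\geq a,\ j\geq1\}$ is closed under moves provided that
\[
x(a-1,1)=\lfloor t_1+(a-1)r_1\rfloor+l>-g_1,\qquad y(a,0)=g_2-1+al>-g_2 .
\]
If $l\geq2$, this holds for $a=1$. If $g_2\geq1$, then since $r_1<0$ it holds for $a=0$ when $l=1$, and for $a\ll0$ when $l=0$. By \eqref{eq:growth}, $w\to+\infty$, so the lightest vertices of a closed quadrant form a pit. Two disjoint pits contradict Lemma \ref{lem:crit}(c).

Hence $l\le1$ and $g_2=0$, and by symmetry $g_1=0$. Formula \eqref{eq:min} holds for $\cL$. It also holds for the Hopf link and the unlink, which have negative definite L--space surgeries. So $\cL$ has the same $h$ and $l$ as one of these two links, and hence the same L--space slopes. Theorem \ref{thm:BL} finishes the proof.
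\end{proof}

\subsection{Indefinite surgeries}\label{sec:ind}
A sequence is \emph{unimodal} if no strict descent is followed, at any later place, by a strict ascent. If $r_1>0$ and $r_1\geq c_1$, then $w$ is unimodal along every horizontal grid line. Indeed, a descent occurs at an edge with $x\geq1-g_1$, and all later edges then have $x\geq g_1$. The same applies to vertical lines and $r_2$.

A \emph{corner pair} consists of a square $P$ that cannot move south or east and a square $P'=P+(-a,b)$, with $a,b\geq0$, that cannot move north or west. By \eqref{eq:realize}, some phase has a corner pair if and only if $b\Lambda_2-a\Lambda_1$ is near $D_{(1,-1)}$ for some $a,b\geq0$.

\begin{lemma}\label{lem:corner}
Let $\det\Lambda\neq0$. Every trap contains a corner pair. Conversely, suppose that one component is unknotted, or that $r_1\geq c_1$ and $r_2\geq c_2$. If some phase has a corner pair, then some phase has a trap.
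\end{lemma}

\begin{proof}
From a square of a trap, move south or east as long as possible to reach $P$. From the same square, move north or west as long as possible to reach $P'$.

For the converse, a very good point already gives a trap, so we may assume \eqref{eq:min}. Let $(x',y')$ be the label of $P'$. We claim that
\begin{equation}\label{eq:NW}
x'<g_1\quad\text{and}\quad y'+l>-g_2 .
\end{equation}
By \eqref{eq:min}, the south or the east edge of $P'$ is strictly heavier than both its west and north edges. In the first case, $h_1(x')>h_2(y')\geq0$ and $y'>h_1(x'+l)-h_1(x')\geq-l$. In the second case, $x'<h_2(y'+l)-h_2(y')\le0$, and
\[
h_2(y'+l)-x'>h_1(x'+l)-y'\geq-x'-l-y'
\]
gives $h_2(-y'-l)>0$. In both cases \eqref{eq:NW} follows from \eqref{eq:knot}.

Suppose one component is unknotted, say $L_2$. A square due east of $P'$ has $y\geq y'+l>0$. Its south edge is then heavier than its north edge, so it cannot move north. A square due south of $P'$ has $x+l\le x'<g_1$. Hence
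\[
h(x,y)\geq h_1(x+l)+\max(0,-y)>h_2(y),
\]
and it cannot move west. By conjugation, squares due west of $P$ cannot move south, and squares due north of $P$ cannot move east. So the rectangle spanned by $P$ and $P'$ is a trap.

Now suppose both components are knotted and $r_k\geq c_k\geq1$. By \eqref{eq:NW}, the south edge of $P'$ is heavier than its southwest vertex, and the east edge is heavier than its northeast vertex. Let $\gamma'$ be the union of the ray going west from the southwest vertex of $P'$, the west and north edges of $P'$, and the ray going north from its northeast vertex. By unimodality along grid lines, $w<w(P')$ on $\gamma'$. In the same way, $w<w(P)$ on a curve $\gamma$ made of a ray going south, the south and east edges of $P$, and a ray going east.

Both $P$ and $P'$ lie on the southeast side of $\gamma'$ and on the northwest side of $\gamma$. Put $\nu=\max(w(P),w(P'))$. The component of $O_\nu$ containing the heavier square misses both curves, so it stays on these two sides. It therefore lies within bounded distance of the set $\{ij\geq0\}$. On that set $r_1i^2+2lij+r_2j^2\geq i^2+j^2$. By \eqref{eq:growth} the component is bounded, and Lemma \ref{lem:K}(a) gives a trap.
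\end{proof}

\begin{lemma}\label{lem:two}
If $g_2\geq1$, $l+g_1\geq1$ and $r_1>c_1+l$, then some phase has a trap.
\end{lemma}

\begin{proof}
Write $\nabla h_2(y)=h_2(y-1)-h_2(y)$. By \eqref{eq:knot}, $\nabla h_2(y)+\nabla h_2(1-y)=1$, $\nabla h_2(g_2)=1$ and $\nabla h_2(1-g_2)=0$. So there is $y$ with $|y|<g_2$ and $h_2(y-1)=h_2(y)>h_2(y+1)$, and $-y$ has the same property.

Consider a square with label $(x,y)$, where $x\geq g_1$. Its four edges \eqref{eq:edges} have the weights $0$, $h_2(y)$, $-y$ and $h_2(y+l)-x$. The west edge is strictly the heaviest, so the square can move only west. By conjugation, a square with label $(x',y-l)$ and $x'\le-g_1-l$ can move only east. Since $\lceil r_1\rceil\geq2g_1+l$, the squares at $(0,0)$ and $(-1,0)$ are of these two kinds for the phase $(g_1,y)$. They form a trap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\det\Lambda=0$, the surgery is not a rational homology sphere.

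Let $\Lambda$ be positive definite. Condition (P) is sufficient by Theorem \ref{thm:n}. Conversely, let the surgery be an L--space. If $r_2<c_2$, then $r_1=c_1$ by Lemma \ref{lem:valley}. Both $c_k$ are then positive, so $\bm r\in\Sigma_1$, which is excluded. Thus $r_2\geq c_2$, and likewise $r_1\geq c_1$. So both $S^3_{r_k}(L_k)$ are L--spaces, and Theorem \ref{thm:n} gives (P).

Let $\Lambda$ be negative definite. Then Proposition \ref{prop:neg} applies. Conversely, such surgeries on the Hopf link and the unlink are connected sums of lens spaces.

Let $\det\Lambda<0$. Condition (I) says that no phase has a corner pair or a pit. It is sufficient by Lemmas \ref{lem:crit}(b) and \ref{lem:corner}. Conversely, let the surgery be an L--space, so that there are no pits and no traps. Suppose both components are knotted and $r_2<c_2$. Then $r_1\geq c_1$ by Lemma \ref{lem:pit} and $r_1\le c_1+l$ by Lemma \ref{lem:two}, so $\bm r\in\Sigma_1$, which is excluded. The same argument applies with the indices exchanged. So the converse in Lemma \ref{lem:corner} is available, and there is no corner pair.
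\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unknot}]
Suppose that $L_2$ is knotted, $r_2<c_2$, $r_1>c_1+l$, and the surgery is an L--space. By Lemma \ref{lem:valley}, $\Lambda$ is not positive definite, so there are no traps. Lemma \ref{lem:two} forces $l=g_1=0$, and then \eqref{eq:min} gives $h=h_1+h_2$. This is the function $h$ of the split union of an unknot and $L_2$. That link has no L--space surgery with $r_2<c_2$, a contradiction. Sharpness is shown in Example \ref{ex:sharp}.

The bound and the discussion before \eqref{eq:min} show that (i) implies (ii). Clearly (iii) implies (i). Assume (ii), and take $\bm r$ as in (iii). Then $\det\Lambda<0$, and there are no pits by Lemma \ref{lem:pit}. Suppose $P,P'$ is a corner pair with labels $(x,y),(x',y')$. There is no very good point, so $(a,b)\neq(0,0)$. By \eqref{eq:NW} and its conjugate, $y'\geq1-l$ and $y\le-1$. But $y'-y<br_2-al+1\le2-l$, a contradiction. So there are no traps, and Lemma \ref{lem:crit}(b) gives (iii).
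\end{proof}

\subsection{Surgeries in the half-strips}\label{sec:strip}

\begin{proof}[Proof of Theorem \ref{thm:strip}]
There are no pits, by Lemma \ref{lem:pit}. The weight is unimodal on each line $\R\times\{j\}$ and tends to $-\infty$ at both ends. Let $\mu_j$ be its maximum there.

A small increase of $t_1$ does not change $w_{\bm t}$, so we take $t_1$ irrational. The labels of the squares in the band $R_j=\R\times(j,j+1)$ then form the row $(u_j,v_j)$, where
\[
u_j=t_1+(l-1)/2+jl,\qquad v_j=\lfloor t_2+jr_2\rfloor+l/2 .
\]
Every row occurs for some phase. Along $R_j$, vertical edges alternate with squares, and $w\to-\infty$ at both ends. Far to the west there are no descents, and far to the east there are no ascents. Let $V_j$ be the weight of a vertical edge far to the west plus the sum of all ascents east of it. Let $N_j(\nu)$ be the number of components of $O_\nu\cap R_j$. Each component begins with an ascent from below $\nu$ to at least $\nu$, so
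\begin{equation}\label{eq:V}
V_j=\nu_0+\sum_{\nu>\nu_0}N_j(\nu)\qquad\text{for }\nu_0\ll0 .
\end{equation}
The ascents along $R_j$ are the numbers $h(x,y)-h_2(y)$. The ascents along $\R\times\{j\}$ are the numbers $h_1(x)$, and by unimodality they lead from a vertex far to the west up to the level $\mu_j$. Comparing the two sums shows that $\theta$ is well defined and gives the first identity in
\begin{equation}\label{eq:theta}
\theta(u_j,v_j)=V_j-\mu_j,\qquad\theta(-u_j,-v_j)=V_j-\mu_{j+1}.
\end{equation}
The second follows by conjugation. In the definition of $\theta$, the index $a$ can be chosen independently of $v$. So (H2) gives $\theta(u,v)=0$ for $v\gg0$. For fixed $u_j$, the difference $\mu_{j+1}-\mu_j$ is $-v_j$ plus a constant. Hence $\theta(u,v)>0$ for $v\ll0$, and $\beta$ is well defined.

\smallskip
\emph{The case $\det\Lambda>0$.} Condition (1) says that $w$ is unimodal along every band. This is necessary by Lemma \ref{lem:crit}(a) and \eqref{eq:cut}, so assume it. Then $V_j$ is the maximum of $w$ on $R_j$. All the $O_\nu$ are connected if and only if the sequence $\dots,\mu_j,V_j,\mu_{j+1},\dots$ is unimodal. By \eqref{eq:theta}, unimodality fails exactly when
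\begin{equation}\label{eq:rows}
\theta(-u_j,-v_j)>0\quad\text{and}\quad\theta(u_{j+b},v_{j+b})>0
\end{equation}
for some $j$ and some $b>0$. Relative to the south boundary line, the weights in a band are nonincreasing in $v$, by (H1). So $\theta(u,v)$ is nonincreasing in $v$.

\smallskip
\emph{The case $\det\Lambda<0$.} Condition (1) says that no trap lies in a single band. This is necessary by Lemma \ref{lem:crit}(b), so assume it. Then each component of $O_\nu\cap R_j$ is attached to a cell of $O_\nu$ on one of the two boundary lines. The part of $O_\nu$ on each line is an interval, and if nonempty it is attached to exactly one such component. Let $\kappa_j\le\min(\mu_j,\mu_{j+1})$ be the largest $\nu$ for which one component is attached to both lines. With brackets denoting indicator functions,
\[
N_j(\nu)=[\nu\le\mu_j]+[\nu\le\mu_{j+1}]-[\nu\le\kappa_j].
\]
By \eqref{eq:V} and \eqref{eq:theta},
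\[
\theta(u_j,v_j)=\mu_{j+1}-\kappa_j,\qquad\theta(-u_j,-v_j)=\mu_j-\kappa_j .
\]
The components of $O_\nu$ correspond to the maximal runs of terms $\geq\nu$ in the sequence $\dots,\mu_j,\kappa_j,\mu_{j+1},\dots$, and bounded components correspond to finite runs. So there is a trap if and only if this sequence has a strict ascent followed later by a strict descent. That is, \eqref{eq:rows} holds for some $j$ and some $b<0$. Relative to the north boundary line, all weights in the closed band are nondecreasing in $v$, by (H1). So $\theta(u,v)$ is again nonincreasing in $v$.

\smallskip
Now let the phase vary. In both cases, given (1), the surgery fails to be an L--space exactly when there are $u,v,v'$ and an integer $b$ with $b\det\Lambda>0$ such that
\[
\theta(u,v)>0,\qquad\theta(bl-u,v')>0,\qquad|v+v'-br_2|<1 .
\]
By the monotonicity of $\theta$, the sum $v+v'$ can be any integer up to $\beta(u)+\beta(bl-u)$. So this is the negation of (2).
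\end{proof}

Condition (2) is a finite check. If $r_1=p/q$ with $p,q>0$, then $\beta$ can jump only at points of $\frac1{2q}\Z$, and $\beta(u+r_1)=\beta(u)+l$. Increasing $|b|$ by $p$ improves the inequality by $q|\det\Lambda|$, so only $|b|\le p$ matters.

\subsection{Explicit descriptions of L--space surgery sets}\label{sec:explicit}
Let $\cP\subset\Q^2$ be the set of slopes in Theorem \ref{thm:n}. Take $\bm m\neq\bm0$ and $\bm d\in D_{\bm m}$ such that $d_k=(\Lambda\bm m)_k$ whenever $m_k=0$. This condition does not involve $\bm r$. Put
\[
Q(\bm m,\bm d)=\{\bm r:\ \sgn(m_k)\bigl((\Lambda\bm m)_k-d_k\bigr)<1\text{ whenever }m_k\neq0\}.
\]
Each inequality bounds $|m_k|r_k$ strictly above by an integer. If $\bm r\in Q(\bm m,\bm d)$, then $\Lambda\bm m$ is near $\bm d$ at some slope $\bm r'\succeq\bm r$. Since $\cP$ is closed upward, Theorem \ref{thm:n} shows that $\cP$ is the positive definite region minus the union of the sets $Q(\bm m,\bm d)$.

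\begin{proof}[Proof of Corollary \ref{cor:shape}]
Every L--space slope is positive definite. By Lemma \ref{lem:valley}, those outside $\cP$ lie in $\{r_1=c_1,\ l^2/c_1<r_2<c_2\}$ or in the symmetric set, and occur only if both components are knotted. By Theorem \ref{thm:strip}, they form an interval in each of these two sets.

Let $\bm s$ be very good, and let $\bm r\in\cP$. Since $\bm0\in D_{\bm m}$ for all $\bm m$, the lattice $\Lambda\Z^2$ has no nonzero point in $(-1,1)^2$. Minkowski's theorem gives $\det\Lambda\geq1$. Replacing $\bm s$ by $-\bm s$, we may assume $s_1\le0$. Then $\bm s+(0,al)\in G_1$ for some $a\geq1$. For $l=0$ take $a=1$, and for $l>0$ take $a$ large and use $h_1(s_1-l/2)>0$. Adding $-\bm s$ gives $(0,al)\in D_{(a,0)}$, so $r_1\geq1/a$. Similarly $r_2$ is bounded away from zero. The least eigenvalue of $\Lambda$ is therefore at least
\[
\frac{\det\Lambda}{r_1+r_2}\geq\frac{\min(r_1,r_2)}{2(l^2+1)}\geq2\epsilon
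\]
for some $\epsilon>0$ independent of $\bm r\in\cP$.

On $Q(\bm m,\bm d)$ we have $\bm m^T\Lambda\bm m<(2C+1)(|m_1|+|m_2|)$. So only finitely many $\bm m$ have a set $Q(\bm m,\bm d)$ that contains a slope with least eigenvalue at least $\epsilon$. Choose an integer $N>1/\epsilon$ divisible by all their nonzero entries. For $\bm r\in\cP$, the slope $\bm r^0=\lfloor N\bm r\rfloor/N$ has least eigenvalue at least $\epsilon$. Any $Q(\bm m,\bm d)$ containing $\bm r^0$ has its bounds in $\frac1N\Z$, so it would also contain $\bm r$. Hence $\bm r^0\in\cP$. Thus $\cP$ is the union of the quadrants at the minimal points of $\cP\cap\frac1N\Z^2$, and there are finitely many of these by Dickson's lemma.

Let $l=0$. Then $r_k\geq1$ on $\cP$. Among positive slopes $Q(\bm m,\bm d)\subset Q(\sgn\bm m,\bm d)$, and the latter set has integral bounds. So $\lfloor\bm r\rfloor\in\cP$ for all $\bm r\in\cP$.

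Suppose moreover that $L_2$ is unknotted. If $\bm s\in G_1$, then $H(\bm s)>\max(0,-s_2)$, and (H1) gives $(s_1,0)\in G_1$. So $(\rho_1-1,0)\in D_{(1,0)}$, which forces $r_1\geq\rho_1$. Such slopes avoid every $Q(\bm m,\bm d)$ with $m_1\neq0$. A positive slope avoids the sets with $m_1=0$ exactly when $r_2\geq\rho_2$. Finally, the very good point gives $\rho_1,\rho_2\geq1$.
\end{proof}

\begin{example}
Let $\cL$ be the link of the singularity $(X^2-Y^3)(X^3-Y^2)=0$. It consists of two trefoils with $l=4$, and $\Delta_\cL=(1+z_1^2z_2^3)(1+z_1^3z_2^2)$ up to a unit. One computes
\[
G_1=\{s_1\le-2\}\cup\{s_1\le0,\ s_2\geq0\}\cup\{s_1\le2,\ s_2\geq3\},
\]
and $G_2$ is its reflection in the diagonal. The origin is very good. The set $G_{(1,-1)}$ consists of the points weakly northwest of $(2,3)$, $(0,0)$ or $(-3,-2)$. We have
\begin{gather*}
Q((1,0),(2,4))=\{r_1<3\},\qquad Q((1,-1),(0,0))=\{r_1<5,\ r_2<5\},\\
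Q((2,-1),(2,3))=\{r_1<7/2,\ r_2<6\}.
\end{gather*}
A direct check shows that $(3,6)$ and $(7/2,5)$ satisfy (P). So the L--space slopes form the union of the four quadrants with corners $(3,6)$, $(7/2,5)$, $(5,7/2)$ and $(6,3)$. Its integral points agree with those computed in \cite{GN18}.
\end{example}

\begin{example}\label{ex:sharp}
Let $\cL$ consist of two parallel copies of the right-handed trefoil $T$, with linking number $l\geq1$. Then $L_1$ lies on the boundary of a tubular neighborhood of $L_2$, and $(l+1)$-surgery on $L_1$ acts on this torus as a Dehn twist. Hence
\[
S^3_{l+1,\,l+k}(\cL)=S^3_{l+k/(k+1)}(T).
\]
This is an L--space for $k=1$, so $\cL$ is an L--space link by Theorem \ref{thm:YL}. It is also an L--space for all $k<-1$. Since $l+1=2g_1-1+l$, the bound in Theorem \ref{thm:unknot} is attained.
\end{example}

\begin{example}\label{ex:segment}
Let $L_1=T$, let $T'$ be its push-off with framing $1$, and let $L_2$ be the $(2,3)$-cable of $T'$. Then $l=2$, and $L_2$ is an L--space knot of genus $3$ \cite{Hed}. After $1$-surgery on $L_1$, the curve $T'$ bounds a disk and $L_2$ is its $(2,1)$-cable, an unknot. So $S^3_{1,r_2}(\cL)$ is the connected sum of $S^3_1(T)$ with the $(r_2-4)$-surgery on the unknot. This is an L--space for all $r_2\neq4$. Taking $r_2=5$ in Theorem \ref{thm:YL} shows that $\cL$ is an L--space link.

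By Lemma \ref{lem:valley}, the positive definite L--space slopes with $r_2<5$ form exactly the segment $\{1\}\times(4,5)\subset\Sigma_1$. On this segment $S^3_{r_2}(L_2)$ is not an L--space. So the half-strips cannot be included in Theorem \ref{thm:main}, and the condition on sublinks cannot be dropped from Theorem \ref{thm:n}(2).
\end{example}

\end{document}
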